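\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\oh}{\mathcal{O}}

\begin{document}

\title{Symplectic classes on ample surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}
Let $X$ be a nonsingular projective surface over $\com$. The {\em symplectic cone}
$$\cC_X\subset H^2(X,\R)$$
is the set of classes of symplectic forms on the oriented 4-manifold underlying $X$. It is open, and it is invariant under nonzero scalars and orientation preserving diffeomorphisms.

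Suppose $X$ is minimal of general type, with $p_g>0$ and canonical class $K$. Seiberg-Witten theory \cite{fm,tau} confines $\cC_X$ to the set
$$\cP_X=\big\{\,\alpha\in H^2(X,\R)\ \big|\ \alpha^2>0,\ \alpha\cdot K\neq 0\,\big\}.$$
T.-J. Li has conjectured the equality $\cC_X=\cP_X$, see \cite[Question 4.9]{li} and \cite[Conjecture 1.1]{dl1}. The weaker form studied by Hamilton \cite{ham} asks for $\cC_X$ to be dense in $\cP_X$.

We prove density for ample surfaces of high degree in a class of 3-folds which contains all simply connected 3-folds and all abelian 3-folds. In the simply connected case, we prove Li's conjecture outside a countable union of rational planes. Under a condition on curves, these planes form finitely many orbits of the diffeomorphism group. We do not decide the conjecture on the remaining planes.

\subsection{Earlier results}
The symplectic cone is known when $b^+=1$ \cite{ll}, for torus bundles over the torus \cite{gei}, for the $K3$ surface \cite{li}, and for products of a circle with a 3-manifold \cite{fv}. Hamilton proved density for many elliptic surfaces \cite{ham}. Dorfmeister and Li have since proven the conjecture for minimal surfaces of Kodaira dimension 1 with $p_g>0$ and positive Euler number \cite{dl2}.

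Much less is known in general type. The sum of a K\"ahler form and the real part of a holomorphic 2-form is symplectic \cite{dra}. Li and Usher have found further classes by inflating along negative curves \cite{lu}. We know of no published proof of density for any surface of general type with $p_g>0$.

\subsection{Density}
Let $Y$ be a nonsingular projective 3-fold with an ample line bundle $H$. Let
$$L_k=kH-K_Y,$$
and let $\iota:X\rightarrow Y$ be the inclusion of a nonsingular surface in $|L_k|$. The integer $k$ will always be sufficiently large in terms of $(Y,H)$. By adjunction, $K=kH|_X$.

We identify $H^2(X)$ with $H_2(X)$. By the hard Lefschetz theorem, there is an orthogonal decomposition
$$H^2(X,\R)=\iota^*H^2(Y,\R)\oplus V_\R,\qquad \alpha=\alpha_Y+\alpha_V,$$
where $V_\R=\text{ker}(\iota_*)$. A class is {\em irrational} if it is not a real multiple of an integral class.

The pair $(Y,H)$ is {\em toral} if the hyperplane
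$$H^\perp\subset H_2(Y,\Q)$$
is spanned by classes of continuous maps from the 2-torus. If $\pi_1(Y)$ is finite, then $H_2(Y,\Q)$ is spherical, so $(Y,H)$ is toral. If $Y$ is an abelian 3-fold, then $H^\perp$ is spanned by real subtori isotropic for $H$, so $(Y,H)$ is again toral.

\begin{Theorem}\label{one}
Let $(Y,H)$ be toral, and let $k\gg 0$. Every class $\alpha\in\cP_X$ with $\alpha_V$ irrational is represented by a symplectic form. In particular, $\cC_X$ is dense and of full measure in $\cP_X$.
\end{Theorem}

The omitted classes lie in countably many linear subspaces of dimension $b_2(Y)+1$, while $b_2(X)$ grows like $k^3$. No condition is placed on the Picard number or the Hodge numbers of $Y$.

Theorem \ref{one} cannot be proven by varying the complex structure and adding holomorphic 2-forms to K\"ahler forms.

\begin{Corollary}\label{ab}
Let $Y$ be an abelian 3-fold, and let $k\gg0$. A nonempty open set of classes in $\cC_X$ contains no symplectic form which tames an integrable complex structure on the 4-manifold $X$.
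\end{Corollary}

For comparisons of the two cones in other cases, see \cite{ln}.

\subsection{Simply connected 3-folds}
If $Y$ is simply connected, so is $X$. Let
$$\Lambda=K^\perp\subset H^2(X,\Z).$$
A nonzero class $w\in\Lambda_\R$ is {\em good} if
$$\cP_X\cap(\R K+\R w)\subset \cC_X.$$
Li's conjecture for $X$ is the statement that every $w$ is good.

\begin{Theorem}\label{two}
Let $Y$ be simply connected, and let $k\gg0$.
\begin{enumerate}
\item[(i)] Every irrational class $w\in\Lambda_\R$ is good.
\item[(ii)] Every class $w\in\Lambda$ with $w\cdot\Lambda=\Z$ is good.
\item[(iii)] Up to diffeomorphisms of $X$, all but finitely many primitive classes $w\in\Lambda$ with $w^2\geq0$ are good.
\item[(iv)] Suppose $Y$ contains disjoint nonsingular curves whose $H$-degrees generate $H\cdot H_2(Y,\Z)$. Then, up to diffeomorphisms of $X$, all but finitely many primitive classes $w\in\Lambda$ are good.
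\end{enumerate}
\end{Theorem}

The hypothesis of (iv) holds, for example, if $H$ is very ample and $Y$ contains a line.

\subsection{Methods}
In Section \ref{lag}, we construct surfaces in $|L_k|$ which contain Lagrangian surfaces in prescribed homotopy classes of $Y$. In Section \ref{deg}, we degenerate $X$ to a nodal surface whose resolution is fibered over $\proj^1$, with a fiber disjoint from the Lagrangians. The fiber allows us to collapse the volume. The Lagrangian tori then move $\alpha_Y$ freely without changing the volume. Monodromy moves $\alpha_V$, and Theorem \ref{one} follows in Section \ref{mon}. Theorem \ref{two} is proven in Section \ref{sc}.

Several of the tools come from earlier work. Sections peaked along isotropic submanifolds are due to Duval and Sibony \cite{ds} and to Auroux, Gayet, and Mohsen \cite{agm}. Changing a symplectic class along a Lagrangian surface goes back to Gompf \cite{gom}. Beauville \cite{bea} obtained arithmetic monodromy from a single unimodal singularity and Ebeling's theorem. Large diffeomorphism groups were applied to the symplectic cone in \cite{dl2,ham}. Ratner's theorem was applied to symplectic packings by Entov and Verbitsky \cite{ev}.

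\section{Lagrangian surfaces}\label{lag}

\subsection{Isotropic embeddings}
Fix finitely many continuous maps
$$\gamma_i:\Sigma_i\rightarrow Y$$
from closed, connected, oriented surfaces, with $\deg\gamma_i^*H=0$. Give $H$ a Hermitian metric of positive curvature. We normalize $d^c$ so that the curvature form, in the class $H$, is $-dd^c\log|e|^2$ for a local holomorphic frame $e$.

\begin{Lemma}\label{iso}
The maps $\gamma_i$ are homotopic to disjoint embeddings whose union $S_0$ carries a flat unit section of $H$.
\end{Lemma}

\begin{proof}
The unit circle bundle of $H$ is a contact 7-manifold, and $\gamma_i$ lifts to it. The bundle $T\Sigma_i\otimes\com$ is trivial, and $\gamma_i^*TY$ has a trivial subbundle of rank 2. The lift is therefore covered by an isotropic monomorphism from $T\Sigma_i$ to the contact distribution. By Gromov's $h$-principle for subcritical isotropic immersions \cite{em}, the lift is homotopic to an isotropic immersion. The projection to $Y$ is an immersion carrying a flat unit section.

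We may alter the immersion on a small disk of the domain by a Hamiltonian flow supported away from the image of the boundary of the disk. The flow lifts to the circle bundle and preserves the connection, so a flat unit section persists. Such flows move the center of the disk in any direction. Since $2+2<6$, transversality removes all double points.
\end{proof}

\subsection{Peak sections}
A compact, real analytic, totally real surface $S\subset Y$ has a complexification $S_\com$, which is a germ of a nonsingular complex surface. Small tubular neighborhoods of $S$ are Stein and contain $S_\com$ as a closed divisor.

\begin{Lemma}\label{peak}
There exist a real analytic totally real surface $S$ isotopic to $S_0$, a metric of positive curvature on $H$, and a holomorphic frame $e$ of $H$ on a neighborhood $\cU$ of $S$ such that
$$|e|=1 \text{ on } S,\qquad |e|<1 \text{ on } \cU\setminus S.$$
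\end{Lemma}

\begin{proof}
Approximate $S_0$ and its flat section, in the $C^\infty$ topology, by a real analytic surface $S$ and a real analytic section of $H|_S$. The section extends holomorphically to $S_\com$, and then to a frame $e$ on a Stein neighborhood.

Along $S$, the $(1,0)$-form $\nabla e/e$ is small on $TS$, hence on $TS_\com$. So $\nabla e/e$ is the sum of a small form and a real analytic section of the conormal bundle of $S_\com$. The latter equals $dg$ along $S$ for a holomorphic function $g$ vanishing on $S_\com$. Replace $e$ by $\exp(-g)\,e$. The 1-jet of
$$\rho=-\log|e|^2$$
along $S$ is now as small as we wish in $C^\infty(S)$. The tubular neighborhoods of $S$ converge to a tubular neighborhood of $S_0$, so the 1-jet extends to a $C^2$-small function $\eta$ on $Y$. Multiply the metric by $\exp(\eta)$. The curvature remains positive, and now
$$\rho=O(r^2),$$
where $r$ is the distance to $S$.

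Since $S$ is totally real, $r^2$ is plurisubharmonic near $S$. Let $\chi:\R\rightarrow[0,1]$ be smooth, equal to 1 on $(-\infty,-2]$, and equal to 0 on $[-1,\infty)$. For a fixed constant $C>0$, the function
$$\theta_\epsilon=C\,r^2\,\chi(\epsilon\log r)$$
satisfies
$$dd^c\theta_\epsilon=C\,\chi(\epsilon\log r)\,dd^cr^2+O(\epsilon)$$
uniformly on $Y$. For small $\epsilon$, multiplying the metric by $\exp(-\theta_\epsilon)$ preserves positivity and adds $Cr^2$ to $\rho$ near $S$. Take $C$ large, and shrink $\cU$.
\end{proof}

Let $\omega$ be the curvature form of the metric of Lemma \ref{peak}. Since $d\rho$ vanishes along $S$, the surface $S$ is isotropic for $\omega$.

\begin{Lemma}\label{approx}
Let $M$ be a line bundle on $Y$, and let $f$ be a holomorphic section of $M$ near $S$. There exist sections $s_k\in H^0(Y,kH+M)$ such that
$$s_k/e^k\rightarrow f$$
uniformly on a fixed neighborhood of $S$.
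\end{Lemma}

\begin{proof}
Let $\chi$ be a cutoff function equal to 1 near $S$ and supported where $e$ and $f$ are defined. There is a constant $c>0$ with $\rho\geq 3c$ on the support of $d\chi$. For large $k$, H\"ormander's estimate \cite[Chapter VIII]{dem} gives a solution of
$$\bar\partial u_k=\bar\partial\chi\cdot fe^k,\qquad \|u_k\|^2_{L^2}\leq C\exp(-3ck),$$
with $C$ independent of $k$. Set $s_k=\chi fe^k-u_k$. On a neighborhood of $S$ where $\chi=1$ and $\rho<c$, the section $u_k/e^k$ is holomorphic, with squared $L^2$ norm at most $C\exp(-2ck)$. It tends to 0 uniformly on compact subsets.
\end{proof}

\subsection{Adapted sections}
A section $s\in H^0(Y,L_k)$ is {\em adapted} to the maps $\gamma_i$ if there are disjoint embedded surfaces
$$S_i\subset \cU\cap\{s=0,\ ds\neq0\}$$
satisfying:
\begin{enumerate}
\item[(i)] $S_i$ is the image of an embedding homotopic to $\gamma_i$,
\item[(ii)] all the $S_i$ are isotropic for a K\"ahler form on $Y$ in the class $H$ which agrees with $\omega$ outside $\cU$.
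\end{enumerate}
The $S_i$ are then Lagrangian in the zero locus of $s$.

Apply Lemma \ref{approx} to $f=1$. By Bertini's theorem, we find an even integer $m$ with $mH$ very ample and a nonsingular divisor
$$Z=\{z=0\}\in|mH|$$
disjoint from $S$. We fix $Z$, and shrink $\cU$ to a Stein tubular neighborhood whose closure is disjoint from $Z$.

\begin{Proposition}\label{adapt}
Fix $N\geq0$. For $k\gg0$, the adapted sections contain a Euclidean neighborhood of a section divisible by $z^N$.
\end{Proposition}

\begin{proof}
The canonical bundle of $S_\com$ restricts on $S$ to $\det(T^*S\otimes\com)$, which is trivial. By adjunction, $\oh(S_\com)$ and $-K_Y$ have the same Chern class on $S$. Since $\cU$ is Stein and retracts to $S$, the two line bundles are isomorphic on $\cU$. Hence $-K_Y$ has a section $f$ on $\cU$ with divisor $S_\com$.

Apply Lemma \ref{approx} to $f\cdot(e^m/z)^N$ with the exponent $k-Nm$, and multiply by $z^N$. We obtain sections $s_k$ of $L_k$, divisible by $z^N$, with $s_k/e^k\rightarrow f$ uniformly near $S$.

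It remains to show that $s$ is adapted whenever $s/e^k$ is sufficiently close to $f$. By the Cauchy estimates and the implicit function theorem, $\{s=0\}$ is nonsingular near $S$ and contains a surface $S'$ which is $C^\infty$-close to $S$. Since $S$ is isotropic,
$$\omega|_{S'}=d\vartheta$$
for a $C^\infty$-small 1-form $\vartheta$. Since $S'$ is totally real, there is a $C^2$-small function $\eta$, supported in $\cU$, with
$$\eta|_{S'}=0,\qquad d^c\eta|_{TS'}=-\vartheta.$$
The form $\omega+dd^c\eta$ is K\"ahler and vanishes on $S'$.
\end{proof}

\subsection{Thom forms}

\begin{Lemma}\label{thom}
Let $\Sigma$ be an oriented Lagrangian surface of genus at least 1 in a symplectic 4-manifold with form $\Omega$. Every neighborhood of $\Sigma$ supports a closed 2-form $\tau$ in the class $[\Sigma]$ satisfying
$$\tau\wedge\Omega=0,\qquad \tau\wedge\tau\geq0.$$
\end{Lemma}

\begin{proof}
Choose a complex structure on $\Sigma$. By Weinstein's theorem, we may work near the zero section of $K_\Sigma$, with $\Omega$ equal to the real part of the holomorphic symplectic form. Give $K_\Sigma$ a metric with curvature form $\Theta\geq0$, and let $u$ be the logarithm of the squared norm. Let $\psi$ be a smooth, concave, nondecreasing function which is the identity near $-\infty$ and is constant on $[u_0,\infty)$, with $u_0\ll0$. Then
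$$\tau=\psi'(u)\,\Theta-\psi''(u)\,du\wedge d^cu$$
is a smooth form, equal as a current to $[\Sigma]-dd^c\psi(u)$. It is semipositive of type $(1,1)$, so both conditions hold.
\end{proof}

\section{Degeneration}\label{deg}

\subsection{Rational double points}\label{rdp}
Let $X_0\in|L_k|$ have only rational double points, and let $\widetilde X_0$ be the minimal resolution. Consider the pencil spanned by $X_0$ and a nonsingular surface. After a finite base change near $X_0$, the pencil admits a simultaneous resolution \cite{ati,bri}. The result is a smooth family over a disk with central fiber $\widetilde X_0$, and the total space maps to $Y$.

Hence $\widetilde X_0$ is diffeomorphic to $X$ by an orientation preserving map which respects the homotopy classes of the maps to $Y$. We use such a diffeomorphism to identify the cohomologies. The exceptional curves have classes in $V_\R$.

\subsection{A fibration}
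Let $Z'=\{z'=0\}$ be a general divisor in $|mH|$. The intersection
$$B=Z\cap Z'$$
is a nonsingular connected curve. Since $m$ is even, $L_k|_B$ has even degree. Choose a square root of $L_k|_B$, and choose a section $p$ of the square root with reduced divisor $D$. Let
$$W=\big\{\,s\in H^0(Y,L_k)\ \big|\ s|_B\in\com\, p^2,\ \ ds=0 \text{ at the points of } D\,\big\}.$$

\begin{Lemma}\label{fib}
For $k\gg0$, the zero locus $X_0$ of a general section in $W$ has ordinary nodes at $D$ and no other singularities. The function $z/z'$ defines a morphism
$$\pi:\widetilde X_0\rightarrow\proj^1$$
with fiber class $F=mH-E$, where $E$ is the sum of the exceptional curves.
\end{Lemma}

\begin{proof}
By Serre vanishing, $p^2$ extends to a section of $L_k$. Its differential at $D$ lies in $(N_B^*\otimes L_k)|_D$. Both maps
$$H^0(Y,I_B\otimes L_k)\rightarrow H^0(B,N_B^*\otimes L_k)\rightarrow (N_B^*\otimes L_k)|_D$$
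are surjective. For the second, we use
$$N_B^*\otimes L_k(-D)=\oh_B(D-mH)^{\oplus2},$$
which has no higher cohomology for large $k$. After correcting the differential, we find a section in $W$ which restricts to $p^2$.

The space $W$ also contains all the sections of the globally generated sheaf $I_B^2\otimes L_k$. So the base locus of $W$ is $D$, and $X_0\setminus D$ is nonsingular by Bertini's theorem. At a point of $D$, there are coordinates $z,z',u$ in which the quadratic part of $s$ is
$$u^2+u\,l(z,z')+q(z,z').$$
The term $q$ may be varied freely within $W$. The general section therefore has an ordinary node.

The exceptional conic does not contain the point $z=z'=0$. Hence $z$ and $z'$ generate the ideal of $E$ near $E$. Since $X_0\cap B$ is supported on $D$, they have no other common zero on $\widetilde X_0$.
\end{proof}

\subsection{Symplectic forms}

\begin{Proposition}\label{main}
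Let $(Y,H)$ be toral, and let $k\gg0$. For every class $a\in\iota^*H^2(Y,\R)$ with $a\cdot K\neq0$ and every $c>0$, there is a class $\alpha\in\cC_X$ satisfying
$$\alpha_Y=a,\qquad \alpha^2=c.$$
\end{Proposition}

\begin{proof}
Let $\gamma_1,\ldots,\gamma_r$ be tori whose classes span $H^\perp$. Let $\gamma_0$ be a constant map from a surface of genus 2. All sections divisible by $z^2$ lie in $W$. By Proposition \ref{adapt}, a nonempty Euclidean open set of $W$ consists of adapted sections. We may therefore choose an adapted section to which Lemma \ref{fib} applies.

The nodes lie on $Z$, away from $\cU$. Modify the pull-back of the K\"ahler form of $Y$ near $E$ to obtain a K\"ahler form $\omega_0$ on $\widetilde X_0$ in the class $H-\delta E$, with $\delta>0$ small. The surfaces $S_0,\ldots,S_r$ associated to the adapted section are Lagrangian for $\omega_0$ and disjoint from $\pi^{-1}(0)$.

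Let $\tau_0,\ldots,\tau_r$ be the forms of Lemma \ref{thom}. Let $\beta\geq0$ be a 2-form of integral 1 supported near $0\in\proj^1$. We can arrange the supports of $\pi^*\beta,\tau_0,\ldots,\tau_r$ to be disjoint. For $\epsilon>0$, $\lambda\geq0$, and $b_i\in\R$, let
\begin{equation}\label{form}
\Omega=\epsilon\,\omega_0+\lambda\,\pi^*\beta+\sum_{i=0}^r b_i\,\tau_i.
\end{equation}
Pointwise,
$$\Omega^2=\epsilon^2\omega_0^2+2\epsilon\lambda\,\omega_0\wedge\pi^*\beta+\sum_{i=0}^r b_i^2\,\tau_i^2>0,$$
so $\Omega$ is symplectic.

A Lagrangian surface of genus $g$ has square $2g-2$. The classes $[S_0]$ and $E$ lie in $V_\R$. Hence $\alpha=[\Omega]$ satisfies
\begin{eqnarray*}
\alpha_Y&=&(\epsilon+m\lambda)H+\sum_{i=1}^r b_i\,[S_i]_Y,\\
\alpha^2&=&\epsilon^2[\omega_0]^2+2\epsilon\lambda\,[\omega_0]\cdot F+2b_0^2.
\end{eqnarray*}
The map $\iota_*$ identifies $\iota^*H^2(Y,\R)$ with $H_2(Y,\R)$. So the classes $[S_1]_Y,\ldots,[S_r]_Y$ span the orthogonal complement of $H$ in $\iota^*H^2(Y,\R)$.

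After a change of sign, we may assume $a\cdot K>0$. Then
$$a=tH+\sum_{i=1}^r b_i\,[S_i]_Y$$
with $t>0$. Set $\lambda=(t-\epsilon)/m$. For small $\epsilon$, the first two terms of $\alpha^2$ sum to less than $c$. Choose $b_0$ to make up the difference.
\end{proof}

\section{Monodromy}\label{mon}

\subsection{Vanishing lattices}\label{van}
Let $M$ be a nondegenerate even lattice. A {\em root} is a vector $\delta$ of square $-2$, with reflection
$$\mathsf{s}_\delta(x)=x+(x\cdot\delta)\,\delta.$$
Let $O^\#(M)$ be the finite index subgroup of $O(M)$ consisting of isometries which act trivially on $M^*/M$ and preserve the orientation of a maximal positive subspace. Let
$$M_0=E_8\oplus U\oplus U,$$
where $E_8$ is negative definite and $U$ is the hyperbolic plane. We use the following case of a result of Ebeling \cite{eb1}, \cite[Theorem 33]{eb2}.

\vspace{8pt}
\noindent{\bf Ebeling's theorem.} {\em Let $\Delta$ be a set of roots which generates $M$ and is a single orbit of the group $\Gamma_\Delta$ generated by its reflections. Suppose $\Delta$ contains all the roots of a sublattice $M_0\subset M$. Then $\Gamma_\Delta=O^\#(M)$, and $\Delta$ consists of all roots $\delta$ with $\delta\cdot M=\Z$.}
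\vspace{8pt}

Let $\Delta$ be the set of vanishing cycles of $X$ in $|L_k|$, and let $V$ be the lattice they generate modulo torsion. By Lefschetz theory \cite[Chapters 2 and 3]{voi}, the vanishing cycles generate the kernel of $\iota_*$ on integral homology. They form a single orbit of the monodromy group, which is $\Gamma_\Delta$.

The singularity
\begin{equation}\label{e12}
x_1^2+x_2^3+x_3^7=0
\end{equation}
has Milnor lattice $M_0$, and all the roots of $M_0$ are vanishing cycles \cite[Theorem 34]{eb2}. For $k\gg0$, the system $|L_k|$ contains a surface whose only singularity is \eqref{e12}, and it induces a versal deformation of the singularity. Ebeling's theorem applies. Every element of $O^\#(V)$ is therefore induced by a diffeomorphism of $X$ which fixes $\iota^*H^2(Y,\R)$ pointwise.

\subsection{Orbits}

\begin{Lemma}\label{orb}
Let $M$ be a nondegenerate even lattice containing $M_0$, and let $\Gamma=O^\#(M)$.
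\begin{enumerate}
\item[(a)] The $\Gamma$-orbit of an irrational vector $v$ is dense in
$$\{\,u\in M_\R\setminus\{0\}\ |\ u^2=v^2\,\}.$$
\item[(b)] A nonempty open cone of vectors of positive square meets all but finitely many $\Gamma$-orbits of primitive vectors of positive square.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $G$ be the identity component of $O(M_\R)$, and let $\Gamma_0=\Gamma\cap G$. The signature $(p,q)$ satisfies $p\geq2$ and $q\geq10$, so $G$ acts transitively on each quadric in (a). Let $G_v$ be the identity component of the stabilizer of $v$. In all cases, $G_v$ is generated by unipotent elements and has fixed space $\R v$.

By Ratner's theorem \cite{rat}, the closure of $\Gamma_0G_v$ is $\Gamma_0R$ for a closed connected group $R\supset G_v$ in which $R\cap\Gamma_0$ is a lattice. If $v^2\neq0$, then $G_v$ is a maximal connected subgroup. If $v^2=0$, the only connected group strictly between $G_v$ and $G$ is the identity component of the stabilizer of the line $\R v$. That group is not unimodular, so it has no lattice. Hence $R=G_v$ or $R=G$.

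In the first case, $\R v$ is the fixed space of $R\cap\Gamma_0$ by the Borel density theorem, so $\R v$ is rational. The second case gives (a).

For (b), fix a vector $u$ of square 1. Distinct orbits of primitive vectors $w$ of positive square give distinct orbits of the unit vectors $w/\sqrt{w^2}$. They therefore give distinct $G_u$-orbits of finite volume in $\Gamma_0\backslash G$. The group $G_u$ is simple, noncompact, and maximal among connected subgroups. For such a group, every sequence of distinct orbits of finite volume becomes equidistributed \cite{ms,emv}. All but finitely many of the orbits thus meet any given nonempty open set.
\end{proof}

\subsection{Proof of Theorem \ref{one}}\label{pf1}
Let $\alpha\in\cP_X$ with $\alpha_V$ irrational. Consider
$$\big\{\,v\in V_\R\setminus\{0\}\ \big|\ v^2=\alpha_V^2,\ \ \alpha_Y+v\in\cC_X\,\big\}.$$
The set is open in the quadric and is invariant under $O^\#(V)$. It is nonempty by Proposition \ref{main}: if the Proposition yields $v=0$, we pass to a nearby null vector using the openness of $\cC_X$. By Lemma \ref{orb}(a), the orbit of $\alpha_V$ meets the set. Hence $\alpha\in\cC_X$. \qed

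\subsection{Proof of Corollary \ref{ab}}
Let $J$ be any complex structure on the oriented 4-manifold $X$. Since $b_1(X)=6$ is even, $J$ is K\"ahler. The canonical class of $J$ is $\pm K$ by \cite{fm}.

The space $\iota^*H^2(Y,\R)$ is the image of $\bigwedge^2H^1(X,\R)$, so it is a Hodge substructure for $J$. The orthogonal complement $V_\R$ is then also a Hodge substructure. Since $V_\R$ is orthogonal to $K$, its $(1,1)$ part is negative definite.

If a symplectic form in the class $\alpha$ tames $J$, then $\alpha^{1,1}$ is a K\"ahler class \cite{lz}. We find
$$0<(\alpha^{1,1})^2\leq(\alpha_Y^{1,1})^2\leq\alpha_Y^2.$$
However, $\iota^*H^2(Y,\R)$ contains vectors of negative square, and $V_\R$ contains vectors of positive square. So $\{\alpha\in\cP_X\ |\ \alpha_Y^2<0\}$ is open and nonempty. By Theorem \ref{one}, it meets $\cC_X$. \qed

\section{Simply connected 3-folds}\label{sc}

\subsection{Lattices}
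Let $Y$ be simply connected. Let $h\in H^2(X,\Z)$ be the primitive class on the ray of $K$, and let $d=h^2$. Since $K$ is characteristic, $\Lambda=h^\perp$ is even. We have
$$M_0\subset V\subset\Lambda,\qquad \Lambda/V=H^\perp\subset H_2(Y,\Z).$$
The group $\Lambda^*/\Lambda$ is cyclic of order $d$. It is generated by
$$\ell^\perp=\ell-h/d$$
for any integral class $\ell$ with $\ell\cdot h=1$.

Each rational ray of $\Lambda_\R$ contains a unique primitive vector $x$ of $\Lambda^*$. We will use {\em Eichler's criterion} \cite[Proposition 3.3]{ghs}: since $\Lambda$ contains $U\oplus U$, the $O^\#(\Lambda)$-orbit of $x$ is determined by $x^2$ and the class of $x$ in $\Lambda^*/\Lambda$. The classes of Theorem \ref{two}(ii) are exactly the vectors $x$ which lie in $\Lambda$.

\subsection{Diffeomorphisms}
The monodromy group fixes $\iota^*H^2(Y)$. Lagrangian spheres supply the missing isometries.

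\begin{Proposition}\label{diff}
For $k\gg0$, every element of $O^\#(\Lambda)$ is induced by an orientation preserving diffeomorphism of $X$ which fixes $K$.
\end{Proposition}

\begin{proof}
Choose generators of $H^\perp\subset H_2(Y,\Z)=\pi_2(Y)$. Repeat each generator $n$ times, where
$$n>|\text{Hom}(H_2(Y,\Z),\Z/2)|.$$
By Proposition \ref{adapt} and Bertini's theorem, we may assume $X$ contains disjoint Lagrangian spheres in all these classes. The spheres are roots of $\Lambda$. Their reflections are induced by Dehn twists.

Let $S_1,\ldots,S_n$ be the spheres representing one generator. We claim $S_i\cdot V=\Z$ for some $i$. Since $S_i-S_j\in V$ and
$$S_i\cdot(S_i-S_j)=-2\qquad (i\neq j),$$
the alternative is $S_i\cdot V=2\Z$ for all $i$. Each $S_i$ would then define a homomorphism from
$$H_2(X,\Z)/V=H_2(Y,\Z)$$
to $\Z/2$, and two of the homomorphisms would agree. By unimodularity, $(S_i-S_j)/2$ would lie in $\Lambda$ for some $i\neq j$. Its square is $-1$, which is impossible. The claim follows.

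Let $S$ be a sphere with $S\cdot V=\Z$. On the unimodular lattice $M_0$, pairing with $S$ is given by a vector of $M_0$. By Eichler's criterion for $M_0$, the vector is orthogonal to a hyperbolic plane. Hence
$$V=U\oplus V',\qquad S\cdot U=0.$$
Let $e_1,e_2$ be the standard isotropic basis of $U$, and choose $v\in V'$ with $S\cdot v=1$. The vector
$$\delta=v+e_1-(1+v^2/2)\,e_2$$
is a root with $\delta\cdot e_2=1$. By Ebeling's theorem for $V$, we have $\delta\in\Delta$. Since $S\cdot\delta=1$,
$$\mathsf{s}_S\,\mathsf{s}_\delta(S)=\delta.$$

Choose such a sphere for each generator. Let $\Gamma$ be the group generated by their reflections and $\Gamma_\Delta$. The set $\Gamma\cdot\Delta$ is a single orbit and contains the chosen spheres. It therefore generates $\Lambda$, and its reflections generate $\Gamma$. By Ebeling's theorem, $\Gamma=O^\#(\Lambda)$.
\end{proof}

In particular, the set of good classes is invariant under $O^\#(\Lambda)$.

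\subsection{Classes of nonnegative square}

\begin{Lemma}\label{nonneg}
For every integer $n\geq0$, there is a good class $w\in\Lambda$ with $w^2=2n$ and $w\cdot\Lambda=\Z$.
\end{Lemma}

\begin{proof}
Apply Proposition \ref{adapt} with $N=14$ to four constant maps from surfaces of genus 2. Fix a point $y\in Z$. Add a small section with prescribed 13-jet at $y$ to the section divisible by $z^{14}$. We obtain a section $s$, in the interior of the set of adapted sections, which has the singularity \eqref{e12} at $y$. Modify $\omega$ near $y$, within its class, to be standard in local holomorphic coordinates.

Let $s'$ be a general section, and let $\epsilon$ be small. The nonsingular surface $X=\{s=\epsilon s'\}$ has a K\"ahler form $\omega'$ in the class $H$ with four disjoint Lagrangian surfaces $S_1,\ldots,S_4$ of genus 2. Disjoint from these, $X$ contains a Milnor fiber of \eqref{e12} with its standard symplectic form.

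By a theorem of Keating \cite{kea}, the Milnor fiber of every nonsimple isolated hypersurface singularity in three variables contains an exact Lagrangian torus which is primitive in homology. Let $T$ be such a torus. Since the Milnor lattice $M_0$ is unimodular, a class of $M_0$ pairs to 1 with $T$. The same class pairs to 0 with the $S_i$.

Write $n=n_1^2+\cdots+n_4^2$, and set
$$w=[T]+\sum_{i=1}^4 n_i\,[S_i].$$
Then $w^2=2n$ and $w\cdot\Lambda=\Z$. With the forms of Lemma \ref{thom},
$$t\,\omega'+b\Big(\tau_T+\sum_{i=1}^4 n_i\,\tau_i\Big)$$
is symplectic for all $t\neq0$ and all $b\in\R$. So $w$ is good.
\end{proof}

\begin{Lemma}\label{open}
There is a nonempty open cone in $\Lambda_\R$ consisting of good classes of positive square.
\end{Lemma}

\begin{proof}
Let $\sigma$ be a holomorphic 2-form on $X$ whose divisor $C$ is nonsingular and connected. Let $\omega_K$ be a K\"ahler form in the class $K$. A class $v\in\Lambda_\R$ has degree 0 on $C$, so it is exact on a tubular neighborhood of $C$. We may therefore choose closed forms $\beta_v$ in the classes $v$, depending linearly on $v$ and supported in a fixed compact set $A\subset X\setminus C$. We have
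$$(\text{Re}\,\sigma+\beta_v+t\,\omega_K)^2=(\text{Re}\,\sigma+\beta_v)^2+2t\,\beta_v\wedge\omega_K+t^2\omega_K^2.$$
Outside $A$, the right side is positive for all $t\neq0$. On $A$, the form $(\text{Re}\,\sigma)^2$ is bounded below by a positive multiple of $\omega_K^2$. For small $v$, the quadratic polynomial in $t$ then has negative discriminant at every point of $A$. Hence $[\text{Re}\,\sigma]+v$ is good for all small $v$.
\end{proof}

\subsection{Classes of negative square}
Fix a collection, possibly empty, of disjoint nonsingular curves $C_j\subset Y$. For $k\gg0$, there is a surface $X_0\in|L_k|$ which contains the curves and whose only singularity is an $E_8$ point away from them. Indeed, we may prescribe the jet at a point and apply Bertini's theorem. The general such surface is nonsingular along the curves, since the conormal bundles have rank 2.

Identify $\widetilde X_0$ with $X$ as in Section \ref{rdp}. The exceptional curves span a lattice $E_8\subset V$. Let $\xi\in\Lambda_\Q$ be a rational linear combination of $h$ and the classes $[C_j]$.

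\begin{Lemma}\label{neg}
The class $\xi+u$ is good for every $u\in E_8$ with $-u^2$ sufficiently large. If $\xi=0$, it is good for every nonzero $u\in E_8$.
\end{Lemma}

\begin{proof}
Let
$$\alpha=tK+b(\xi+u)\in\cP_X.$$
We may assume $t>0$. Since $\xi\cdot u=0$ and $\xi^2\leq0$,
$$t^2K^2>b^2(-u^2).$$
By the hard Lefschetz theorem, $\xi_Y$ is the restriction of a $(1,1)$-class on $Y$. If $-u^2$ is large, then $|b|/t$ is small, so
$$\alpha_Y=tK+b\,\xi_Y$$
is the restriction of a K\"ahler class. The same conclusion holds for all $u$ if $\xi=0$.

Since $V$ contains vectors of positive square, $V^{2,0}\neq0$. By the Noether-Lefschetz theorem \cite[Chapter 3]{voi}, $V$ has no nonzero Hodge class on a very general surface of $|L_k|$. Take the pencil spanned by $X_0$ and such a surface. All but countably many nonsingular members of the pencil have the same property.

Let $X'$ be one of these members, close to $\widetilde X_0$ in the simultaneous resolution. The class $\alpha$ is of type $(1,1)$ on $\widetilde X_0$. By continuity of the Hodge decomposition, its $(1,1)$ part on $X'$ satisfies
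$$(\alpha^{1,1})^2>0,\qquad \alpha^{1,1}\cdot K>0.$$
Every curve $C\subset X'$ has $[C]_V=0$. Hence
$$\alpha^{1,1}\cdot C=\alpha_Y\cdot C>0.$$
By the criterion of Buchdahl and Lamari \cite{buc,lam}, the three inequalities imply that $\alpha^{1,1}$ is a K\"ahler class. Adding the real part of a holomorphic 2-form yields a symplectic form in the class $\alpha$.
\end{proof}

The lattice $E_8$ has primitive vectors of square $-2n$ for every $n\geq1$. By M\"obius inversion applied to the theta series, their number is
$$240\prod_{p^a\|n}\big(p^{3a}+p^{3a-3}\big).$$
Such a vector $u$ satisfies $u\cdot E_8=\Z$.

\subsection{Proof of Theorem \ref{two}}
For (i), let $tK+w\in\cP_X$ with $w$ irrational. Apply Proposition \ref{main} with $a=tK$ and $c=(tK+w)^2$. We obtain a symplectic class $tK+v$ with $v\in\Lambda_\R$ and $v^2=w^2$. By Proposition \ref{diff}, the argument of Section \ref{pf1} applies with $\Lambda$ in place of $V$. Hence $tK+w\in\cC_X$.

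For (ii), Eichler's criterion reduces the claim to finding one good class $w\in\Lambda$ with $w\cdot\Lambda=\Z$ for each even value of $w^2$. Lemma \ref{nonneg} treats $w^2\geq0$. Lemma \ref{neg}, with $\xi=0$ and $u$ primitive, treats $w^2<0$.

For (iii), the primitive null classes form finitely many orbits by Eichler's criterion. The classes of positive square are treated by Lemmas \ref{open} and \ref{orb}(b).

For (iv), the hypothesis provides an integral combination $\ell$ of the classes $[C_j]$ with $\ell\cdot h=1$. Let $x\in\Lambda^*$ be primitive. Choose $0\leq c<d$ with
$$x\equiv c\,\ell^\perp \pmod{\Lambda}.$$
Since $\Lambda$ is even, $x^2=c^2(\ell^\perp)^2-2n$ for an integer $n$. If $n\geq1$, choose a primitive vector $u\in E_8$ of square $-2n$. The class $c\,\ell^\perp+u$ is primitive in $\Lambda^*$, since it pairs to 1 with a vector of $E_8$. It lies in the orbit of $x$ by Eichler's criterion.

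By Lemma \ref{neg}, $x$ is good once $n$ is sufficiently large. Only finitely many pairs $(c,x^2)$ with $x^2<0$ remain, and each determines at most one orbit. Together with (iii), we obtain (iv). \qed

\subsection{Remaining classes}
A primitive class $w\in\Lambda$ falls outside Theorem \ref{two}(ii) exactly when $w$ is congruent to a multiple of $h$ modulo a prime dividing $d$. Any counterexample to Li's conjecture on the surfaces of Theorem \ref{two} must lie in the plane spanned by $K$ and such a class.

If $(Y,H)$ is not toral, Proposition \ref{adapt} still produces Lagrangian surfaces spanning $H^\perp$. But a surface of genus $g$ adds $(2g-2)b^2$ to the volume of \eqref{form}, so the volume can no longer be collapsed with $\alpha_Y$ fixed. Our construction does not decide density in that case.

\begin{thebibliography}{99}

\bibitem{ati} M. Atiyah, {\em On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A {\bf 247} (1958), 237--244.

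\bibitem{agm} D. Auroux, D. Gayet, and J.-P. Mohsen, {\em Symplectic hypersurfaces in the complement of an isotropic submanifold}, Math. Ann. {\bf 321} (2001), 739--754.

\bibitem{bea} A. Beauville, {\em Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. {\bf 1194}, Springer, 1986, 8--18.

\bibitem{bri} E. Brieskorn, {\em Die Aufl\"osung der rationalen Singularit\"aten holomorpher Abbildungen}, Math. Ann. {\bf 178} (1968), 255--270.

\bibitem{buc} N. Buchdahl, {\em On compact K\"ahler surfaces}, Ann. Inst. Fourier {\bf 49} (1999), 287--302.

\bibitem{dem} J.-P. Demailly, {\em Complex analytic and differential geometry}, Institut Fourier, 2012.

\bibitem{dl1} J. Dorfmeister and T.-J. Li, {\em The relative symplectic cone and $T^2$-fibrations}, arXiv:0805.2957.

\bibitem{dl2} J. Dorfmeister and T.-J. Li, {\em Symplectic classes on elliptic surfaces with positive Euler number}, arXiv:2507.20940.

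\bibitem{dra} T. Dr\u{a}ghici, {\em The K\"ahler cone versus the symplectic cone}, Bull. Math. Soc. Sci. Math. Roumanie {\bf 42} (1999), 41--49.

\bibitem{ds} J. Duval and N. Sibony, {\em Polynomial convexity, rational convexity, and currents}, Duke Math. J. {\bf 79} (1995), 487--513.

\bibitem{eb1} W. Ebeling, {\em An arithmetic characterisation of the symmetric monodromy groups of singularities}, Invent. Math. {\bf 77} (1984), 85--99.

\bibitem{eb2} W. Ebeling, {\em Distinguished bases and monodromy of complex hypersurface singularities}, arXiv:1905.12435.

\bibitem{emv} M. Einsiedler, G. Margulis, and A. Venkatesh, {\em Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces}, Invent. Math. {\bf 177} (2009), 137--212.

\bibitem{em} Y. Eliashberg and N. Mishachev, {\em Introduction to the $h$-principle}, Amer. Math. Soc., 2002.

\bibitem{ev} M. Entov and M. Verbitsky, {\em Unobstructed symplectic packing for tori and hyperk\"ahler manifolds}, arXiv:1412.7183.

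\bibitem{fv} S. Friedl and S. Vidussi, {\em Twisted Alexander polynomials detect fibered 3-manifolds}, Ann. of Math. {\bf 173} (2011), 1587--1643.

\bibitem{fm} R. Friedman and J. Morgan, {\em Algebraic surfaces and Seiberg-Witten invariants}, J. Algebraic Geom. {\bf 6} (1997), 445--479.

\bibitem{gei} H. Geiges, {\em Symplectic structures on $T^2$-bundles over $T^2$}, Duke Math. J. {\bf 67} (1992), 539--555.

\bibitem{gom} R. Gompf, {\em A new construction of symplectic manifolds}, Ann. of Math. {\bf 142} (1995), 527--595.

\bibitem{ghs} V. Gritsenko, K. Hulek, and G. Sankaran, {\em Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra {\bf 322} (2009), 463--478.

\bibitem{ham} M. J. D. Hamilton, {\em The closure of the symplectic cone of elliptic surfaces}, arXiv:1210.1135.

\bibitem{kea} A. Keating, {\em Lagrangian tori in four-dimensional Milnor fibres}, arXiv:1405.0744.

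\bibitem{lam} A. Lamari, {\em Le c\^one k\"ahl\'erien d'une surface}, J. Math. Pures Appl. {\bf 78} (1999), 249--263.

\bibitem{li} T.-J. Li, {\em The space of symplectic structures on closed 4-manifolds}, arXiv:0805.2931.

\bibitem{ll} T.-J. Li and A.-K. Liu, {\em Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$}, J. Differential Geom. {\bf 58} (2001), 331--370.

\bibitem{ln} T.-J. Li and S. Ning, {\em The spaces of K\"ahler and holomorphically tamed symplectic forms on closed 4-manifolds}, arXiv:2607.18778.

\bibitem{lu} T.-J. Li and M. Usher, {\em Symplectic forms and surfaces of negative square}, arXiv:math/0601540.

\bibitem{lz} T.-J. Li and W. Zhang, {\em Comparing tamed and compatible symplectic cones and cohomological properties of almost complex manifolds}, Comm. Anal. Geom. {\bf 17} (2009), 651--683.

\bibitem{ms} S. Mozes and N. Shah, {\em On the space of ergodic invariant measures of unipotent flows}, Ergodic Theory Dynam. Systems {\bf 15} (1995), 149--159.

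\bibitem{rat} M. Ratner, {\em Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. {\bf 63} (1991), 235--280.

\bibitem{tau} C. Taubes, {\em More constraints on symplectic forms from Seiberg-Witten invariants}, Math. Res. Lett. {\bf 2} (1995), 9--13.

\bibitem{voi} C. Voisin, {\em Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
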